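\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\hyp}{{}_2F_1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}

\title{\bfseries Random convex chains by binomial thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n$ be the convex hull of two corners of a triangle and $n$ independent uniform points in it. Besau and Th\"ale, and independently Gusakova and Muranova, showed that the bivariate generating function of the number of vertices of $T_n$ is hypergeometric. We give a short proof that starts from the definition of $T_n$. Passing from one vertex to the next thins the sample binomially, and the resulting recursion is solved by Pascal's rule. No formula for the distribution is assumed and no differential equation has to be solved. An elementary convolution estimate then replaces singularity analysis in the proofs of the cumulant asymptotics, the Berry--Esseen bound, the large deviation principle and the asymptotics of the point probabilities.

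\smallskip\noindent
\textbf{MSC 2020.} Primary: 52A22, 60D05; Secondary: 05A15, 33C05, 60F10.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The convex hull of $n$ uniform random points in a convex polygon has on average of the order $\log n$ vertices \cite{RS}. They gather near the corners of the polygon, and different corners contribute almost independently \cite{Groeneboom}. A single corner is described by the following model. Let $T$ be the triangle spanned by $\bv_0:=(0,0)$, $\bv_1:=(1,0)$ and $\bv_2:=(0,1)$, let $\bX_1,\bX_2,\dotsc$ be independent and uniform in $T$, and put
\[
T_n:=\conv\{\bv_1,\bv_2,\bX_1,\dotsc,\bX_n\},\qquad n\ge0.
\]
The part of its boundary that faces $\bv_0$ is a \emph{random convex chain}. We write $f_0(T_n)$ for the number of vertices, so that $f_0(T_0)=2$, and set
\[
p_k^{(n)}:=\PP(f_0(T_n)=k+2),\qquad G_n(z):=\sum_{k=0}^np_k^{(n)}z^k,\qquad F(u,z):=\sum_{n=0}^\infty G_n(z)u^n.
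\]

The value $p_n^{(n)}$ was found by B\'ar\'any, Rote, Steiger and Zhang \cite{BRSZ}. Buchta \cite{Buchta06} expressed every $p_k^{(n)}$ as a sum over compositions of $n$, and later deduced a recurrence of second order in $n$ \cite{Buchta12}. Gusakova and Th\"ale \cite{GT} used it to show that $G_n$ has only real zeros, which led to a Berry--Esseen bound and to moderate deviations. Marckert and Morin \cite{MM} gave another proof of Buchta's formula.

The function $F$ was determined by Besau and Th\"ale \cite{BT} and by Gusakova and Muranova \cite{GM}. Both proofs take Buchta's recurrence as given, turn it into a differential equation, and reduce that equation to the hypergeometric one by a substitution. In \cite{BT} the solution is then expanded at $u=1$ by a connection formula, with a separate argument for the logarithmic cases, and the expansion is transferred to the coefficients. Limit theorems follow, among them a large deviation principle. The purpose of this note is to reach these results by a shorter route.

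\subsection{Overview of main results}

We first prove the main theorem of \cite{BT}, which is Theorem 2.3 there and Theorem \ref{thm:main} below:
\[
F(u,z)=\frac{\hyp(1-\alpha,-\alpha;2;u)}{(1-u)^{\alpha}},\qquad \alpha=\alpha(z):=\frac{\sqrt{1+8z}-1}{2}.
\]
The proof has two steps. Once the first vertex of the chain is found, each other point remains relevant with probability $W$, the abscissa of that vertex. Such a thinning multiplies the $j$-th binomial moment by $\EE W^j$, so an expansion of $G_n$ in the basis $\binom nj$ can be read off in one line. We also find that $F$ is entire in $z$, so the cut $(-\infty,-1/8]$ in \cite{BT} can be dropped.

From this formula and Gauss's value of $\hyp$ at $1$ we obtain the asymptotics of $G_n(z)$, uniformly in complex $z$ and with no exceptional values of $\alpha>0$ (Theorem \ref{thm:asy}). All four groups of results listed in the introduction of \cite{BT} follow:
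\begin{itemize}
\item[(i)] the asymptotics of all cumulants of $f_0(T_n)$ (Theorem \ref{thm:cum});
\item[(ii)] the central limit theorem with rate $1/\sqrt{\log n}$ (Theorem \ref{thm:clt});
\item[(iii)] the moderate and the large deviation principle (Theorem \ref{thm:ldp});
\item[(iv)] the asymptotics of $p_{k+1}^{(n)}$ and $p_{n-k}^{(n)}$ for fixed $k$ (Theorem \ref{thm:fixed}), and of $p^{(n)}_{\lfloor c\log n\rfloor}$ (Theorem \ref{thm:local}). The last is proved for every $c>0$, while \cite[Theorem 3.15]{BT} assumes $c<3/4$.
\end{itemize}
The finer expansions in \cite[Section 2.3]{BT} are not needed and are not reproved. Nor do we treat the Edgeworth expansion, the strong law or Corollary 3.13 of that paper.

Several ingredients have a history. Locating vertices by rotating a supporting line is the gift-wrapping idea that underlies \cite{Groeneboom}. Lemma \ref{lem:thin} is a probabilistic form of a known recursion, namely \eqref{eq:rec}, which is equivalent to Buchta's formula and is stated in \cite{MM}. Solving thinning recursions by a binomial transform is a standard device. I know it from the work of Gnedin \cite{Gnedin} and of Hwang and Tsai \cite{HT} on chain records, and from the analysis of quadtrees in \cite{FLLS}. The coefficientwise form of our identity \eqref{eq:newton} appears in \cite{GM}, where it is a consequence of the hypergeometric formula. What this note adds is that, with the recursion in thinning form, \eqref{eq:newton} is immediate and can be proved first. The deduction of (i)--(iii) from the asymptotics of $G_n$ is routine and follows \cite{BT}.

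\medskip
Section \ref{sec:gf} contains the proof of the main theorem and the asymptotics of $G_n$. Section \ref{sec:app} contains the applications.

\section{Bivariate generating function and coefficient asymptotics}\label{sec:gf}

\subsection{Set-up and thinning recursion}

Let $W$ have density $2(1-w)$ on $(0,1)$. For $n\ge1$ and given $W$, let $M_n$ be binomial with parameters $n-1$ and $W$. Then
\begin{equation}\label{eq:mom}
\EE\binom{M_n}{j}=\binom{n-1}{j}\,\EE W^j=\binom{n-1}{j}\frac{2}{(j+1)(j+2)},\qquad j\ge0.
\end{equation}

\begin{lemma}[Thinning recursion]\label{lem:thin}
For $n\ge1$ and $z\in\CC$ we have $G_n(z)=z\,\EE G_{M_n}(z)$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.6]
\fill[black!12] (0.55,0.135)--(0,0.3)--(0,1)--cycle;
\draw (0,0)--(1,0)--(0,1)--cycle;
\draw (1,0)--(0,0.3);
\draw (0.55,0.135)--(0,1);
\fill (0.55,0.135) circle (0.012);
\node[below left] at (0,0) {$\bv_0$};
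\node[below right] at (1,0) {$\bv_1$};
\node[left] at (0,1) {$\bv_2$};
\node[left] at (0,0.3) {$\by$};
\node[below] at (0.52,0.135) {$\bx$};
\node at (0.16,0.47) {$T'$};
\node at (0.58,0.27) {$\Delta$};
\end{tikzpicture}
\caption{After the first vertex $\bx$, the chain continues in the triangle $T'$.}
\label{fig}
\end{figure}

\begin{proof}
Write $\bX_i=(W_i,(1-W_i)S_i)$, so that the ray from $\bv_1$ through $\bX_i$ leaves $T$ at $(0,S_i)$. The map $(w,s)\mapsto(w,(1-w)s)$ takes $(0,1)^2$ bijectively onto the interior of $T$ and has Jacobian $1-w$. Hence all the $W_i$ and $S_i$ are independent, and each $W_i$ has the law of $W$. In particular, the point $\bx=(w,(1-w)s)$ with the smallest $S_i$ has an abscissa with the law of $W$.

Condition on $\bx$ and its index, and put $\by:=(0,s)$. The other $n-1$ points are independent and uniform in $\conv\{\bv_1,\by,\bv_2\}$. This triangle is the union of $\Delta:=\conv\{\bv_1,\bx,\bv_2\}$ and $T':=\conv\{\bx,\by,\bv_2\}$, see Figure \ref{fig}. It shares the base $[\by,\bv_2]$ with $T'$, and the two heights are $1$ and $w$. So the number of points in $T'$ is binomial with parameters $n-1$ and $w$. Given that this number is $m$, these points are independent and uniform in $T'$. By affine invariance, the convex hull $P$ of these points, $\bx$ and $\bv_2$ has as many vertices as $T_m$, in distribution.

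The sets $P$ and $\Delta$ are glued along $[\bx,\bv_2]$. The angles of $P\cup\Delta$ at $\bx$ and $\bv_2$ are less than $\pi$, since almost surely no further random point lies on the line through $\bv_1$ and $\bx$. Thus $P\cup\Delta$ is convex and equals $T_n$, and $f_0(T_n)=f_0(P)+1$.
\end{proof}

\subsection{Explicit form of the bivariate generating function}

Let $(q)_j:=q(q+1)\cdots(q+j-1)$ and $\hyp(a,b;c;u):=\sum_{j\ge0}\frac{(a)_j(b)_j}{(c)_j\,j!}u^j$. For fixed $c>0$ this series continues to an analytic function of $(a,b,u)\in\CC^2\times(\CC\setminus[1,\infty))$, and it satisfies Pfaff's identity
\begin{equation}\label{eq:pfaff}
\hyp(a,b;c;u)=(1-u)^{-a}\,\hyp\Big(a,c-b;c;\frac{u}{u-1}\Big),
\end{equation}
see \cite[Section 15.2 and (15.8.1)]{NIST}.

\begin{theorem}[The bivariate generating function]\label{thm:main}
Let $z\in\CC$ and let $\alpha$ be either root of $\alpha(\alpha+1)=2z$. Then
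\begin{equation}\label{eq:main}
F(u,z)=\frac{\hyp(1-\alpha,-\alpha;2;u)}{(1-u)^{\alpha}},
\end{equation}
and $F$ extends to a jointly analytic function on $(\CC\setminus[1,\infty))\times\CC$. Moreover, $F$ is the only power series in $u$ that satisfies
\begin{equation}\label{eq:ode}
F_{uu}+\frac2uF_u-\frac{2z}{u(1-u)^2}F=0,\qquad F(0,z)=1,\quad F_u(0,z)=z.
\end{equation}
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:newton}
G_n(z)=\sum_{j=0}^n\binom nj c_j,\qquad c_j:=\prod_{i=1}^j\Big(\frac{2z}{i(i+1)}-1\Big).
\end{equation}
This holds for $n=0$. If it holds for all indices below $n$, then Lemma \ref{lem:thin}, \eqref{eq:mom} and Pascal's rule give
\[
G_n(z)=\sum_{j=0}^{n-1}\binom{n-1}{j}\frac{2z\,c_j}{(j+1)(j+2)}=\sum_{j=0}^{n-1}\binom{n-1}{j}(c_j+c_{j+1})=\sum_{j=0}^n\binom njc_j.
\]
Since $2z-i(i+1)=-(i-\alpha)(i+1+\alpha)$, we have $c_j=(-1)^j\frac{(1-\alpha)_j(2+\alpha)_j}{(2)_j\,j!}$. Summing \eqref{eq:newton} against $u^n$ for $|u|<1/2$, we get
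\[
F(u,z)=\sum_{j=0}^\infty\frac{c_j\,u^j}{(1-u)^{j+1}}=\frac1{1-u}\,\hyp\Big(1-\alpha,2+\alpha;2;\frac u{u-1}\Big).
\]
By \eqref{eq:pfaff}, this is \eqref{eq:main}.

The right-hand side of \eqref{eq:main} is analytic in $(u,\alpha)\in(\CC\setminus[1,\infty))\times\CC$. The roots $\alpha$ and $-1-\alpha$ give the same function of $u$. So it is even in $\alpha+\frac12$, and hence analytic in $u$ and $(\alpha+\frac12)^2=2z+\frac14$.

Finally, the beta integral gives $\PP(M_n=m)=\frac{2(n-m)}{n(n+1)}$ for $0\le m<n$, so Lemma \ref{lem:thin} reads
\begin{equation}\label{eq:rec}
n(n+1)\,G_n(z)=2z\sum_{m=0}^{n-1}(n-m)\,G_m(z).
\end{equation}
This is the coefficient of $u^n$ in $u^2F_{uu}+2uF_u=2zu(1-u)^{-2}F$, which is the equation in \eqref{eq:ode}. It determines every coefficient from $G_0=1$, and it gives $G_1(z)=z$.
\end{proof}

\subsection{Asymptotic estimates by convolution}

From now on $\alpha=\alpha(z)$ is a root with $\re\alpha\ge-1/2$. For $\re\alpha>0$ we put
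\[
K(\alpha):=\frac{\Gamma(1+2\alpha)}{\Gamma(1+\alpha)\Gamma(2+\alpha)}.
\]
We need two classical facts \cite[Section 5.11 and (15.4.20)]{NIST}. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\frac{(q)_m}{m!}=\frac{m^{q-1}}{\Gamma(q)}+O(m^{\re q-2}),\qquad m\ge1,
\end{equation}
uniformly for bounded $q\in\CC$. By Gauss's theorem, $\hyp(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$ if $\re(c-a-b)>0$.

\begin{theorem}[Asymptotics of $G_n$]\label{thm:asy}
Uniformly for $\alpha$ in compact subsets of $\{\re\alpha>0\}$,
\[
G_n(z)=\frac{K(\alpha)}{\Gamma(\alpha)}\,n^{\alpha-1}\big(1+O(1/n)\big).
\]
\end{theorem}

\begin{proof}
Put $a:=\re\alpha$. Comparing coefficients in \eqref{eq:main} gives
\begin{equation}\label{eq:conv}
G_n(z)=\sum_{j=0}^nA_jh_{n-j},\qquad A_j:=\frac{(1-\alpha)_j(-\alpha)_j}{j!\,(j+1)!},\qquad h_m:=\frac{(\alpha)_m}{m!}.
\end{equation}
By \eqref{eq:stirling}, uniformly for bounded $\alpha\in\CC$,
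\begin{equation}\label{eq:bounds}
A_j=O\big((j+1)^{-2a-2}\big),\qquad h_m=O\big((m+1)^{a-1}\big),\qquad h_m-h_{m-1}=\frac{(\alpha-1)_m}{m!}=O(m^{a-2}).
\end{equation}
Now let $a>0$. Then $\sum_jA_j=K(\alpha)$ by Gauss's theorem, so
\[
G_n(z)-K(\alpha)h_n=\sum_{j\le n/2}A_j(h_{n-j}-h_n)+\sum_{n/2<j\le n}A_jh_{n-j}-h_n\sum_{j>n/2}A_j.
\]
In the first sum $h_{n-j}-h_n=O(jn^{a-2})$, and $\sum_jj|A_j|<\infty$, so this sum is $O(n^{a-2})$. The second term is $O(n^{-2a-2}n^a)$ and the third is $O(n^{a-1}n^{-2a-1})$. Thus $G_n(z)=K(\alpha)h_n+O(n^{a-2})$, uniformly on compact subsets of the half-plane. As $K/\Gamma$ has no zeros there, \eqref{eq:stirling} finishes the proof.
\end{proof}

\section{Probabilistic applications}\label{sec:app}

\subsection{The moment generating function}

Put $\mu(t):=\alpha(e^t)-1$ and $\psi(t):=2t+\log\frac{K(\alpha(e^t))}{\Gamma(\alpha(e^t))}$, so that $\mu(0)=\psi(0)=0$. Since $\alpha(e^t)>0$ for real $t$, Theorem \ref{thm:asy} shows that every real number has a complex neighbourhood on which, uniformly,
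\begin{equation}\label{eq:qp}
\EE e^{tf_0(T_n)}=e^{2t}G_n(e^t)=\exp\big(\mu(t)\log n+\psi(t)+O(1/n)\big).
\end{equation}
Differentiating $\alpha(\alpha+1)=2e^t$ yields
\begin{equation}\label{eq:der}
\frac1{\mu'(t)}=\frac1\alpha+\frac1{\alpha+1},\qquad \mu''(t)=\mu'(t)^3\Big(\frac1{\alpha^2}+\frac1{(\alpha+1)^2}\Big).
\end{equation}
So $\mu$ is strictly convex on $\RR$, with $\mu'(0)=\frac23$ and $\mu''(0)=\frac{10}{27}$. For $x>0$, the equation $\mu'(t)=x$ is a quadratic equation for $\alpha$. Its solution $t_x$ and the value $\alpha_x:=\alpha(e^{t_x})$ are given by
\begin{equation}\label{eq:saddle}
\alpha_x=x-\tfrac12+\tfrac12\sqrt{1+4x^2},\qquad e^{t_x}=x\big(\alpha_x+\tfrac12\big)=\tfrac x2\big(2x+\sqrt{1+4x^2}\big).
\end{equation}

\subsection{Cumulants and asymptotic normality}

Let $S(r,k)$ denote the Stirling numbers of the second kind.

\begin{theorem}[Cumulants]\label{thm:cum}
For fixed $r\ge1$, the $r$-th cumulant of $f_0(T_n)$ is $\mu^{(r)}(0)\log n+\psi^{(r)}(0)+O(1/n)$, where
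\[
\mu^{(r)}(0)=\sum_{k=1}^r(-1)^{k-1}S(r,k)\frac{2^k\,(2k-2)!}{3^{2k-1}\,(k-1)!}\ne0.
\]
\end{theorem}

\begin{proof}
The error term in \eqref{eq:qp} is analytic near $0$, so its derivatives at $0$ are $O(1/n)$ by Cauchy's estimate. The value of $\mu^{(r)}(0)$ follows from $(z\frac{\dint}{\dint z})^r=\sum_kS(r,k)z^k\frac{\dint^k}{\dint z^k}$ and $\alpha^{(k)}(1)=(-1)^{k-1}\frac{2^k(2k-2)!}{3^{2k-1}(k-1)!}$. After multiplication by $3^{2r-1}$, the first summand is $2$ modulo $4$ and the others are multiples of $4$. So the sum does not vanish.
\end{proof}

\begin{theorem}[Berry--Esseen bound]\label{thm:clt}
With $\Phi$ the standard normal distribution function,
\[
\sup_{x\in\RR}\bigg|\PP\bigg(\frac{f_0(T_n)-\EE f_0(T_n)}{\sqrt{\var f_0(T_n)}}\le x\bigg)-\Phi(x)\bigg|=O\Big(\frac1{\sqrt{\log n}}\Big).
\]
\end{theorem}

\begin{proof}
We use Hwang's quasi-powers theorem \cite[Theorem IX.8]{FS}. It concerns non-negative integer-valued variables with $\EE e^{tY_n}=\exp(\lambda_nU(t)+V(t)+O(1/\rho_n))$ uniformly on a complex neighbourhood of $0$, where $U,V$ are analytic and vanish at $0$, $U''(0)\neq0$ and $\lambda_n,\rho_n\to\infty$. It bounds the Kolmogorov distance between the standardized $Y_n$ and the normal law by $O(\lambda_n^{-1/2}+\rho_n^{-1})$. By \eqref{eq:qp} it applies with $\lambda_n=\log n$ and $\rho_n=n$.
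\end{proof}

\subsection{Moderate and large deviations}

We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the following form. Suppose that $s_n\to\infty$ and $s_n^{-1}\log\EE e^{ts_nY_n}\to\Lambda(t)$ for all $t\in\RR$, where $\Lambda$ is finite and differentiable. Then $Y_n$ satisfies a large deviation principle (LDP) with speed $s_n$ and good rate function $x\mapsto\sup_t[xt-\Lambda(t)]$.

\begin{theorem}[Deviation principles]\label{thm:ldp}
\textup{(a)} The sequence $f_0(T_n)/\log n$ satisfies an LDP with speed $\log n$ and good rate function $I$, where $I(x)=+\infty$ for $x<0$ and
\[
I(x)=x\log\frac x2+x\arsinh(2x)-x-\frac12\sqrt{1+4x^2}+\frac32\qquad\text{for }x\ge0.
\]
\textup{(b)} If $a_n\to\infty$ and $a_n/\sqrt{\log n}\to0$, then $Y_n:=\big(f_0(T_n)-\frac23\log n\big)\big/\big(a_n\sqrt{\frac{10}{27}\log n}\big)$ satisfies an LDP with speed $a_n^2$ and good rate function $x^2/2$.
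\end{theorem}

\begin{proof}
(a) By \eqref{eq:qp} we have $\Lambda=\mu$. For $x>0$ the supremum is attained at $t_x$ and equals $xt_x-\alpha_x+1$, which is $I(x)$ by \eqref{eq:saddle}. As $t\to-\infty$, $\mu(t)$ decreases to $-1$. So the supremum is $1=I(0)$ for $x=0$ and $+\infty$ for $x<0$.

(b) Fix $t\in\RR$ and put $\tau_n:=ta_n/\sqrt{\frac{10}{27}\log n}$, which tends to $0$. By \eqref{eq:qp} and Taylor's formula,
\[
\log\EE e^{ta_n^2Y_n}=\big(\mu(\tau_n)-\tfrac23\tau_n\big)\log n+O(1)=a_n^2\big(\tfrac12t^2+o(1)\big).
\]
Hence $\Lambda(t)=t^2/2$.
\end{proof}

\subsection{Point probabilities}

The two ends of the distribution can be read from \eqref{eq:rec} and \eqref{eq:newton}.

\begin{theorem}[Fixed $k$]\label{thm:fixed}
For every integer $k\ge0$, as $n\to\infty$,
\[
p_{k+1}^{(n)}=\frac{2^{k+1}}{k!}\frac{(\log n)^k}{n}\big(1+O(1/\log n)\big),\qquad
p_{n-k}^{(n)}=\frac{n^{3k-1}}{3^kk!}\frac{2^n}{(n!)^2}\big(1+O(1/n)\big).
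\]
\end{theorem}

\begin{proof}
By \eqref{eq:rec},
\[
p_{k+1}^{(n)}=\frac2{n+1}\sum_{m<n}p_k^{(m)}-\frac2{n(n+1)}\sum_{m<n}m\,p_k^{(m)}.
\]
For $k=0$ this gives $p_1^{(n)}=2/(n+1)$. For $k\geq1$, the first sum is $(2\log n)^k/k!+O((\log n)^{k-1})$ and the second is $O(n(\log n)^{k-1})$. This follows from the exact value of $p_1^{(m)}$ if $k=1$, and by induction if $k\ge2$. The first formula follows.

For the second, write $c_j=q_j\prod_{i=1}^j\big(z-\binom{i+1}2\big)$ with $q_j:=2^j/(j!\,(j+1)!)$. Let $e_m(j)$ be the $m$-th elementary symmetric function of $\binom22,\dotsc,\binom{j+1}2$. These numbers have sum $j^3/6+O(j^2)$ and their squares have sum $O(j^5)$. Hence $m!\,e_m(j)=(j^3/6)^m(1+O(1/j))$ for fixed $m$. Also $q_{n-l}=q_n(n^2/2)^l(1+O(1/n))$ for fixed $l$. The coefficient of $z^{n-k}$ in \eqref{eq:newton} is therefore
\[
\sum_{l=0}^k\binom nl q_{n-l}(-1)^{k-l}e_{k-l}(n-l)=\frac{q_n\,n^{3k}}{k!}\bigg(\Big(\frac12-\frac16\Big)^k+O(1/n)\bigg).\qedhere
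\]
\end{proof}

\begin{theorem}[Logarithmic $k$]\label{thm:local}
Let $c>0$ and $k_n:=\lfloor c\log n\rfloor$. Then
\[
p_{k_n}^{(n)}=\frac{K(\alpha_c)}{\Gamma(\alpha_c)}\binom{\alpha_c+1}{2}^{-k_n}\frac{n^{\alpha_c-1}}{\sqrt{2\pi\mu''(t_c)\log n}}\,(1+o(1))=n^{-I(c)+o(1)}.
\]
\end{theorem}

By \eqref{eq:der}, this is the formula stated in \cite[Theorem 3.15]{BT} for $c<3/4$.

\begin{proof}
We apply Laplace's method on the circle of radius $r:=e^{t_c}=\binom{\alpha_c+1}2$, starting from
\begin{equation}\label{eq:cauchy}
\frac{p_{k_n}^{(n)}r^{k_n}}{G_n(r)}=\frac1{2\pi}\int_{-\pi}^\pi\frac{G_n(re^{i\theta})}{G_n(r)}\,e^{-ik_n\theta}\,\dint\theta.
\end{equation}
For $\zeta=1+8re^{i\theta}$ we have $(\re\sqrt\zeta)^2=\frac12(|\zeta|+\re\zeta)\le1+8r-4r(1-\cos\theta)$. So there is $\gamma>0$ with
\[
-\tfrac12\le\re\alpha(re^{i\theta})\le\alpha_c-\gamma\theta^2,\qquad|\theta|\le\pi.
\]
Choose $\delta\in(0,\pi)$ so small that $b:=\alpha_c-\gamma\delta^2>0$ and that \eqref{eq:qp} holds for $t=t_c+i\theta$, $|\theta|\le\delta$.

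For $\delta\le|\theta|\le\pi$, \eqref{eq:bounds} gives $A_j=O((j+1)^{-1})$ and $h_m=O((m+1)^{b-1})$. Splitting \eqref{eq:conv} at $j=n/2$ shows that $G_n(re^{i\theta})=O(n^{b-1}\log n)$. This range thus contributes $O(n^{-\gamma\delta^2}\log n)$ to \eqref{eq:cauchy}.

For $|\theta|\le\delta$, substitute $\theta=s/\sqrt{\log n}$. By \eqref{eq:qp} the integrand is $O(e^{-\gamma s^2})$. It converges pointwise to $e^{-\mu''(t_c)s^2/2}$, because $k_n=\mu'(t_c)\log n+O(1)$. By dominated convergence, \eqref{eq:cauchy} is asymptotic to $(2\pi\mu''(t_c)\log n)^{-1/2}$. It remains to insert Theorem \ref{thm:asy} for $G_n(r)$ and to recall that $I(c)=ct_c-\alpha_c+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRSZ} I.~B\'ar\'any, G.~Rote, W.~Steiger and C.-H.~Zhang. A central limit theorem for convex chains in the square. \emph{Discrete Comput. Geom.} 23 (2000), 35--50.

\bibitem{BT} F.~Besau and C.~Th\"ale. Random convex chains through the lens of analytic combinatorics. arXiv:2510.16793 (2025).

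\bibitem{Buchta06} C.~Buchta. The exact distribution of the number of vertices of a random convex chain. \emph{Mathematika} 53 (2006), 247--254.

\bibitem{Buchta12} C.~Buchta. On the boundary structure of the convex hull of random points. \emph{Adv. Geom.} 12 (2012), 179--190.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. 2nd edition, Springer, 1998.

\bibitem{FLLS} P.~Flajolet, G.~Labelle, L.~Laforest and B.~Salvy. Hypergeometrics and the cost structure of quadtrees. \emph{Random Structures Algorithms} 7 (1995), 117--144.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Gnedin} A.~Gnedin. Counting the chain records: the product case. arXiv:math/0510042 (2005).

\bibitem{Groeneboom} P.~Groeneboom. Limit theorems for convex hulls. \emph{Probab. Theory Related Fields} 79 (1988), 327--368.

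\bibitem{GM} A.~Gusakova and A.~Muranova. On the moments of the volume for random convex chains. arXiv:2510.15807 (2025).

\bibitem{GT} A.~Gusakova and C.~Th\"ale. On random convex chains, orthogonal polynomials, PF sequences and probabilistic limit theorems. \emph{Mathematika} 67 (2021), 434--446.

\bibitem{HT} H.-K.~Hwang and T.-H.~Tsai. Multivariate records based on dominance. \emph{Electron. J. Probab.} 15 (2010), 1863--1892.

\bibitem{MM} J.-F.~Marckert and L.~Morin. Conditioning random points by the number of vertices of their convex hull: the bi-pointed case. arXiv:2510.26330 (2025).

\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.). \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{RS} A.~R\'enyi and R.~Sulanke. \"Uber die konvexe H\"ulle von $n$ zuf\"allig gew\"ahlten Punkten. \emph{Z. Wahrsch. Verw. Gebiete} 2 (1963), 75--84.

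\end{thebibliography}

\end{document}
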